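\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cl}{{\mathcal C}}
\newcommand{\tp}[3]{\{#1,#2,#3\}}
\newcommand{\TRO}{\operatorname{TRO}}
\newcommand{\Sym}{\operatorname{Sym}_2}
\newcommand{\id}{\operatorname{id}}
\newcommand{\jcst}{$JC^*$-triple}
\newcommand{\pf}{\noindent{\bf Proof}.\ }

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{The structure of 1-mixed injective operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neal and Russo proved that an atomic range of a contractive projection on
$B(H)$ is completely semi-isometric to a direct sum of Cartan factors and
Hilbertian spaces $H_n^k$. We remove the atomicity hypothesis and do not assume
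a predual. The range of a contractive projection on any von Neumann algebra is
completely semi-isometric to a direct sum of ternary rings of operators, fixed
point spaces of involutions of such rings, and spaces of functions on Stonean
spaces with values in a spin factor or in some $H_n^k$. The sums in which the
ternary rings are injective are, up to complete isometry, exactly the minimal
1-mixed injective operator spaces. They also classify the contractively
complemented subtriples of $B(H)$ up to complete semi-isometry.
\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Ruan \cite{Ruan} identified the ranges of completely contractive projections on
$B(H)$ with the corners of injective $C^*$-algebras. The ranges of projections
which are only contractive are the \emph{1-mixed injective} operator spaces of
Oikhberg and Rosenthal \cite{OR}. By a theorem of Friedman and Russo \cite{FR85}
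they are isometric to \jcst s. Their matrix norms can be increased at will, so
one classifies them up to \emph{complete semi-isometry}, that is, by completely
contractive surjective isometries onto model spaces.

Neal and Russo \cite[Theorem 2]{NR} did this for atomic spaces. Their models are
the $\ell^\infty$-sums of Cartan factors of types 1--4 and of Hilbertian spaces
$H_n^k$, which also occur in the work of Arazy and Friedman \cite{AF}. They asked
about arbitrary 1-mixed injectives \cite[Problem 2]{NR}, and proposed to treat
those with a predual by the isometric structure theory of Horn and Neher
\cite{Horn,HN}. Later work has determined the operator space structure of
Hilbertian \jcst s \cite{NRF,NRR} and of Cartan factors \cite{BFT}. Bunce and
Timoney \cite{BT} characterized the universally reversible \jcst s and described
their operator space structures by ideals of the universal ternary ring. In
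another direction, Pisier \cite{Pis} showed that the free group factors are
isometric to 1-mixed injectives. Thus non-injective algebras have to appear in
any general answer.

Theorem~\ref{thm:1} below extends the theorem of Neal and Russo to all 1-mixed
injectives, with or without a predual. It does so by characterizing the ranges of
contractive projections on von Neumann algebras. The models are built from
ternary rings of operators, which we call their coefficients.
Theorem~\ref{thm:2} says when the coefficients can be taken injective; in
particular it classifies the contractively complemented subtriples of $B(H)$.
Theorem~\ref{thm:3} classifies up to \emph{complete isometry} the 1-mixed
injectives whose matrix norms cannot be lowered. We do not determine in full which
non-injective coefficients arise from $B(H)$. They must be QWEP, and
Proposition~\ref{prop:map} shows that this suffices when the model has a
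predual with the metric approximation property.

The Horn--Neher theory is not available without a predual. In its place we use a
contractive projection from the bidual, together with the reversibility theorem
of \cite{BT}.

\section{Preliminaries}

A \emph{\jcst} is a closed subspace of a $C^*$-algebra which is stable under
$\tp abc=(ab^*c+cb^*a)/2$. It is a \emph{TRO} (ternary ring of operators) if it is
stable under $ab^*c$. Both carry the inherited operator space structure, and
$\TRO(Y)$ is the TRO generated by $Y$. A \emph{homomorphism} is a linear map
preserving $\tp abc$, and a \emph{ternary homomorphism} is one preserving $ab^*c$.
Ideals are norm closed. We use the following standard facts freely (see
\cite{Harris,EOR,BT}). Injective homomorphisms are isometric, and surjective
isometries are isomorphisms. Ternary homomorphisms are completely contractive,
and are completely isometric if injective. In a TRO the two notions of ideal
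agree. An ideal of an ideal is an ideal.

We write $a\perp b$ if $a^*b=ab^*=0$, equivalently if $\tp aab=0$. Ideals with
zero intersection are orthogonal. We say that two subspaces \emph{meet} if their
intersection is non-zero. The annihilator $J^\perp$ of an ideal $J$ of $Y$ is an
ideal; $J$ is \emph{essential} if $J^\perp=0$, and is a \emph{summand} if
$Y=J\oplus J^\perp$. The weak$^*$ closure $J^{**}$ is always a summand of
$Y^{**}$, and $z_J$ denotes the projection onto it. Let $V=\TRO(Y)$ and
$V_J=\TRO(J)$. The summand $J^{**}$ and its complement generate orthogonal
weak$^*$ closed TROs with sum $V^{**}$. Hence $V_J$ is an ideal of $V$,
$V_J\cap Y=J$, and $z_J$ extends to the projection of $V^{**}$ onto $V_J^{**}$. In
particular the projection of $Y$ onto a summand is completely contractive. By
means of $z_J$, every homomorphism of $J$ onto a reflexive triple extends to $Y$.

A partial isometry $u\in Y$ is called a \emph{tripotent}. Its Peirce spaces
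$Y_k(u)=\{y:2\tp uuy=ky\}$, $k=0,1,2$, are subtriples and are the ranges of
contractive projections $P_k(u)$. It is \emph{complete} if $Y_0(u)=0$. If
$Y\subset B(K)$, then $B(K)_2(u)$ is a von Neumann algebra with product $au^*b$,
involution $a^\sharp=ua^*u$ and unit $u$. It has the original ternary product and
contains $Y_2(u)$ as a Jordan $^*$-subalgebra. A \emph{Cartan factor
representation} is a homomorphism into a Cartan factor with weak$^*$ dense range.
These representations correspond to the Cartan factor summands of $Y^{**}$, and
they separate the points of $Y$ \cite{FR86}.

A \emph{spin factor} is a triple isomorphic to the closed span of the identity
and at least two anticommuting symmetries. We call such a span a \emph{model spin
factor} if the $C^*$-algebra it generates is simple; this is automatic except in
finite even dimension. A \emph{quadratic factor} is a spin factor or a non-zero
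Hilbert space, the latter with $2\tp xyz=(x|y)z+(z|y)x$. Quadratic factors are
simple and have an equivalent Hilbert norm. We call a \jcst\ \emph{quadratic} if
its homomorphisms onto quadratic factors separate points, and \emph{of Hilbert
type} if its homomorphisms onto Hilbert spaces do so.

The space $H_n^k$, $1\le k\le n$, is spanned by the matrices
$b_i=\sum\epsilon(I,i,J)e_{J,I}$, $1\le i\le n$. The sum is over the partitions
$I\cup\{i\}\cup J$ of $\{1,\dots,n\}$ with $|I|=k-1$, and $\epsilon$ is the sign of
the corresponding permutation. The cases $k=1$ and $k=n$ give column and row
space. The $b_i$ form an orthonormal basis, and counting gives
\begin{equation}\label{eq:rowcol}
\sum_i b_ib_i^*=k\cdot 1,\qquad \sum_i b_i^*b_i=(n-k+1)\cdot 1.
\end{equation}
These sums are the same for every orthonormal basis.

We shall use the following results.
\begin{description}
\item[(A)] \cite[Corollary 1]{FR84} A contractive projection $P$ on a \jcst\
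satisfies
\[
P\tp{Pa}{Pb}{c}=P\tp{Pa}{Pb}{Pc}=P\tp{Pa}{b}{Pc}.
\]
\item[(B)] \cite[Theorem 2.5]{EOR} A contractive projection of a TRO onto a
sub-TRO is completely contractive.
\item[(C)] \cite{BFT,BT} Every \jcst\ $J$ generates a universal TRO $T^*(J)$, to
which every homomorphism of $J$ into a TRO extends as a ternary homomorphism.
There is a ternary anti-automorphism $\Phi$ of $T^*(J)$ with $\Phi^2=\id$ which
fixes $J$ pointwise. If $J$ has no homomorphism onto a Hilbert space of dimension
at least 3 or onto a spin factor of dimension at least 5, then $J$ is the whole
fixed point space of $\Phi$.
\item[(D)] \cite[Theorems 1 and 3]{NR} A \jcst\ isometric to a Hilbert space of
finite dimension $n$ is completely isometric to the diagonal of
$H_n^{k_1}\oplus\dots\oplus H_n^{k_m}$, for some distinct $k_j$. In infinite
dimension it is completely semi-isometric to a row or column space. Like row and
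column spaces, the $H_n^k$ are homogeneous \cite{NRF}, so their isometries are
complete isometries.
\item[(E)] The $H_n^k$ \cite{NR} and the model spin factors \cite[Lemma 2.3]{ES}
are 1-mixed injective. A space which is completely semi-isometric to a 1-mixed
injective is 1-mixed injective \cite[Proposition 3.9]{OR}.
\end{description}

\begin{lem}\label{lem:univ}
Suppose that $J$ has no homomorphism onto a non-zero Hilbert space or onto a spin
factor of dimension at least 5. Then every non-zero $\Phi$-invariant ideal $I$ of
$T^*(J)$ meets $J$.
\end{lem}
\pf Otherwise $x+\Phi x=0$ for $x\in I$ by (C), so $ab^*c=cb^*a$ on $I$. The space
$B(K_1,K_2)$ satisfies this identity only if its dimension is at most one. Hence
an irreducible representation of $I$ maps onto $\CC$. It extends to $T^*(J)$ and
cannot vanish on the generating set $J$, contrary to the hypothesis. \qed

\medskip

Let $\Omega$ be a Stonean (compact, extremally disconnected) space, and let
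$C\subset B(K)$ be a quadratic factor. We write $C_w(\Omega,C)$ for the operator
subspace of $\ell^\infty(\Omega,C)$ formed by the weakly continuous functions. A
\emph{partition} of $\Omega$ is a disjoint family of non-empty clopen sets $U_i$
with dense union. Since $\Omega$ is the Stone--\v Cech compactification of this
union, a bounded family $c_i\in C$ determines a unique $f\in C_w(\Omega,C)$ equal
to $c_i$ on $U_i$. We call $f$ a \emph{step function}. By weak lower
semicontinuity, $\|f\|=\sup\|c_i\|$, and the same holds for matrices of step
functions.

\begin{lem}\label{lem:step}
The step functions are dense in $C_w(\Omega,C)$. This space is completely
isometric to a \jcst\ in which the product of step functions is computed
pointwise on a common partition. It is 1-mixed injective if $C$ is, and
1-injective if $C$ is.
\end{lem}
\pf The Hilbert norm of $f\in C_w(\Omega,C)$ is lower semicontinuous, so it is
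continuous at a dense set of points. At those points $f$ is norm continuous.
Hence for each $\varepsilon>0$ there is a partition on whose members $f$
oscillates by less than $\varepsilon$. This proves density. For the second
assertion, pass to the quotient of $\ell^\infty(\Omega,B(K))$ by the functions
which vanish off a meagre set. Finally, $C(\Omega)$ is 1-injective, so
$C_w(\Omega,C)=CB(C^*,C(\Omega))$ is the range of a completely contractive
projection on $\ell^\infty(\Omega,C)=CB(C^*,\ell^\infty(\Omega))$. \qed

\section{Main Results and Reduction}

An \emph{involution} of a TRO $W$ is a linear map $\alpha$ with $\alpha^2=\id$ and
$\alpha(ab^*c)=\alpha(c)\alpha(b)^*\alpha(a)$. Its fixed point space $W^\alpha$ is
a \jcst. We call $\alpha$ \emph{proper} if $W^\alpha$ generates $W$, meets every
non-zero ideal of $W$, and has no non-zero quadratic ideal.

\begin{defn}
A \emph{standard space} is an $\ell^\infty$-sum of a family of operator spaces of
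the following kinds:
\begin{description}
\item[(I)] a TRO $T$;
\item[(II)] $W^\alpha$, where $\alpha$ is a proper involution of a TRO $W$;
\item[(III)] $C_w(\Omega,C)$, where $\Omega$ is Stonean and $C$ is a model spin
factor;
\item[(IV)] $C(\Omega,H_n^k)$, where $\Omega$ is Stonean and $1<k<n$.
\end{description}
The TROs $T$ and $W$ which occur are its \emph{coefficients}.
\end{defn}

Kind (I) takes the place of the Cartan factors of type 1, kind (II) of those of
types 2 and 3, and kind (III) of those of type 4. By Lemma~\ref{lem:step} we may
regard a standard space as a \jcst.

Throughout, $\cl$ is one of three classes of von Neumann algebras: all of them,
the QWEP ones (the quotients of $C^*$-algebras with the weak expectation
property), or the injective ones. Each class contains the injective algebras and
is closed under $\ell^\infty$-sums, matrix algebras and opposites. The first two
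are also closed under biduals; see \cite{Oz} for QWEP. An operator space is a
\emph{$\cl$-retract} if its identity map factors through a member of $\cl$ by
complete contractions. For the second and third classes we simply call such a TRO
\emph{QWEP} or \emph{injective}.

\begin{thm}\label{thm:1}
Let $\cl$ be the class of all von Neumann algebras or the class of QWEP von
Neumann algebras. The following are equivalent for an operator space $X$.
\begin{description}
\item[(a)] $X$ is completely isometric to the range of a contractive projection
on a member of $\cl$.
\item[(b)] $X$ is completely semi-isometric to a standard space whose
coefficients are $\cl$-retracts.
\end{description}
If such an $X$ has a predual, the coefficients can be taken to be $W^*$-TROs and
the spaces $\Omega$ to be hyperstonean.

In particular, every 1-mixed injective operator space is completely
semi-isometric to a standard space with QWEP coefficients.
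\end{thm}

\begin{thm}\label{thm:2}
The following are equivalent for an operator space $X$.
\begin{description}
\item[(a)] $X$ is completely semi-isometric to a \jcst, and is isometric to a
contractively complemented subtriple of some $B(H)$.
\item[(b)] $X$ is completely semi-isometric to a standard space with injective
coefficients.
\end{description}
In particular, a \jcst\ is 1-mixed injective if and only if it satisfies
{\rm (b)}, and among \jcst s this property is invariant under isometries.
\end{thm}

Call a 1-mixed injective $X$ \emph{minimal} if every complete semi-isometry of
$X$ onto a 1-mixed injective is a complete isometry.

\begin{thm}\label{thm:3}
An operator space is a minimal 1-mixed injective if and only if it is completely
isometric to a standard space with injective coefficients.
\end{thm}

The first step is to pass to a \jcst. Part (a) of the next lemma is a version of
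\cite[Theorem 2]{FR85}. We prove it with a choice of projections which also
yields (b).

\begin{lem}\label{lem:FR}
Let $P$ be a contractive projection of a von Neumann algebra $M$ onto $X$.
\begin{description}
\item[(a)] There are projections $p,q\in M^{**}$ such that $\theta(x)=pxq$ is a
complete semi-isometry of $X$ onto a contractively complemented subtriple of
$M^{**}$.
\item[(b)] If $M=B(H)$ and $X$ is minimal, then $\theta$ is a complete isometry.
\end{description}
\end{lem}
\pf (a) Let $N=\ker P$, ${\mathcal L}=\{a:Ma\subset N\}$ and
${\mathcal R}=\{a:aM\subset N\}$. The weak$^*$ closures of these two one-sided
ideals have the form $M^{**}(1-q)$ and $(1-p)M^{**}$. Thus $P^{**}\theta=\id_X$,
and $\theta$ is isometric.

Consider the pairs $(\varphi,w)$ with $w\in X$, $\varphi=\varphi\circ P\in M^*$
and $\varphi(w)=\|\varphi\|=\|w\|=1$. The common kernel of these $\varphi$ is $N$.
Write $\varphi=(\sigma(\cdot)\xi|\eta)$ with a representation $\sigma$ and unit
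vectors $\xi,\eta$. Then $\sigma(w)\xi=\eta$ and $\sigma(w)^*\eta=\xi$, so
\[
\varphi(wa^*a)=\|\sigma(a)\xi\|^2,\qquad \varphi(aa^*w)=\|\sigma(a)^*\eta\|^2 .
\]
Hence $a\in\mathcal L$ whenever $\varphi(wa^*a)=0$ for all the pairs.

By (A), $\tp XXN+\tp XNX\subset N$. Let $x,y,z,w\in X$ and
$n=\tp xyz-P\tp xyz$. The Jordan triple identity gives
\begin{align*}
\tp nz{\tp yxw}&=\tp{\tp nzy}xw-\tp y{\tp znx}w+\tp yx{\tp nzw},\\
\tp n{\tp xyz}w&=\tp{\tp yxn}zw-\tp yx{\tp nzw}+\tp nz{\tp yxw}.
\end{align*}
Both elements therefore lie in $N$, and so does $\tp nnw$. Thus
$\varphi(nn^*w)+\varphi(wn^*n)=0$ for every pair, and $n\in\mathcal L$.

Next let $0\le a\in\mathcal R$ and $x\in X$. Both $\tp wx{ax}$ and $axx^*w$ lie
in $N$, so $\varphi(wx^*ax)=0$. It follows that $ax\in\mathcal L$, and hence
$(1-p)xq=0$. By symmetry $px=pxq=xq$. Therefore
\[
\tp{\theta x}{\theta y}{\theta z}=p\tp xyz q=\theta(P\tp xyz).
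\]
If $\kappa:M^{**}\to M$ is the canonical projection, then $\theta P\kappa P^{**}$
is a contractive projection onto $\theta(X)$.

(b) Let $a\in\mathcal R$ and $b\in\mathcal L$ be positive contractions. The
complete contraction $x\mapsto(1-a)x(1-b)$ on $X$ has left inverse $P$. Its range
is therefore 1-mixed injective, and by minimality it is a complete isometry. Let
$a$ and $b$ run through approximate units. For $x\in M_m(X)$ we obtain
\[
\|x\|\le\operatorname{dist}\bigl(x,M_m({\mathcal L}+{\mathcal R})\bigr)
\le\|\theta_m(x)\| .
\]
The second inequality holds because $x-\theta_m(x)$ lies in the weak$^*$ closure
of $M_m({\mathcal L}+{\mathcal R})$. \qed

\medskip

Call a \jcst\ \emph{$\cl$-complemented} if it is isometric to a contractively
complemented subtriple of a member of $\cl$. This passes to contractively
complemented subtriples. The theorems follow from two propositions.

\begin{prop}\label{prop:main}
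A $\cl$-complemented \jcst\ $Y$ is completely semi-isometric to a standard space
whose coefficients are $\cl$-retracts. If $Y$ has a predual, the coefficients can
be taken to be $W^*$-TROs and the spaces $\Omega$ to be hyperstonean.
\end{prop}

\begin{prop}\label{prop:min}
A complete semi-isometry of a standard space onto a \jcst\ is a complete
isometry.
\end{prop}

\noindent{\bf Proof of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}.}
Let $X\subset B(H)$ be completely semi-isometric to a standard space whose
coefficients are $\cl$-retracts. By Lemma~\ref{lem:step}, (E), and the contractive
projections $(\id+\alpha)/2$, there are $M\in\cl$, a complete contraction
$j:X\to M$ and a contraction $R:M\to X$ with $Rj=\id$. The map $x\mapsto(jx,x)$ is
a complete isometry onto the range of the contractive projection
$(m,b)\mapsto(jRm,Rm)$ on $M\oplus B(H)$. This gives (b)$\Rightarrow$(a) in
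Theorem~\ref{thm:1}. It also shows that $X$ is 1-mixed injective when the
coefficients are injective. Applied to the standard space itself, this gives
(b)$\Rightarrow$(a) in Theorem~\ref{thm:2}. The converses follow from
Proposition~\ref{prop:main}, preceded for Theorem~\ref{thm:1} by
Lemma~\ref{lem:FR}(a).

If $X$ is minimal, it is completely isometric to a \jcst\ by
Lemma~\ref{lem:FR}(b). Theorem~\ref{thm:2} gives a complete semi-isometry onto a
standard space with injective coefficients, and minimality makes it a complete
isometry. Conversely, let $\psi$ be a complete semi-isometry of such a standard
space onto a 1-mixed injective. With $\theta$ as in Lemma~\ref{lem:FR}(a),
$\theta\psi$ is a complete isometry by Proposition~\ref{prop:min}. Hence so is
$\psi$. \qed

\medskip

Section 3 develops the decomposition theory which we need. Sections 4, 5 and 6
treat the different kinds of summand and prove Proposition~\ref{prop:main}.
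Section 7 proves Proposition~\ref{prop:min} and discusses non-injective
coefficients.

\section{Triples complemented in their biduals}

A \jcst\ $Y$ is \emph{constrained} if there is a contractive projection
$Q:Y^{**}\to Y$. A $\cl$-complemented triple is constrained, since it is
contractively complemented in a dual space. Summands and Peirce spaces of
constrained triples are constrained. In this section $Y$ is constrained. By (A),
\begin{equation}\label{eq:Q}
Q\tp abm=\tp ab{Qm},\qquad Q\tp amb=\tp a{Qm}b\qquad(a,b\in Y,\ m\in Y^{**}).
\end{equation}
In particular $a\perp m$ implies $a\perp Qm$. We use $Q$ to bring weak$^*$ limits
back into $Y$, as in Tomiyama's proof that injective $C^*$-algebras are monotone
complete.

\begin{lem}\label{lem:glue}
\begin{description}
\item[(a)] $Y=J^\perp\oplus J^{\perp\perp}$ for every ideal $J$.
\item[(b)] If $Y$ is a subtriple of a \jcst\ $F$ and contains an essential ideal
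of $F$, then $Y=F$.
\item[(c)] Suppose that every non-zero summand of $Y$ contains a non-zero summand
with a given property. Then $Y$ is completely semi-isometric to an
$\ell^\infty$-sum of summands with that property. If $Y$ is a TRO, it is
completely isometric to this sum.
\end{description}
\end{lem}
\pf (a) For $y\in Y$ we have $z_Jy\perp J^\perp$ and $y-z_Jy\perp J$. Apply $Q$ to
these two elements.

(b) Let $J$ be the ideal, let $x\in F$, and put $y=Q(z_Jx)$. By (\ref{eq:Q}),
$\tp ayb=\tp axb$ for $a,b\in J$. By separate weak$^*$ continuity,
$d=z_J(x-y)$ satisfies $\tp ddd=0$. So $x-y\perp J$, and $x=y$.

(c) Take a maximal orthogonal family $(Y_i)$ of non-zero summands with the
property. Its annihilator is a summand by (a), and so is zero. The natural map
$Y\to\bigoplus^{\ell^\infty}Y_i$ is thus an injective, completely contractive
homomorphism, which is ternary if $Y$ is a TRO. Its range contains the
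$c_0$-sum, so it is onto by (b). \qed

\begin{lem}\label{lem:trip}
To each $a\in Y$ one can assign a tripotent $\hat a\in Y$ so that
$\tp{\hat a}{\hat a}a=a$, and so that $a\perp b$ implies $\hat a\perp\hat b$.
Every non-zero ideal of $Y$ contains a non-zero tripotent.
\end{lem}
\pf Let $a=v|a|$ be the polar decomposition, with $v\in Y^{**}$, and put
$\hat a=Qv$. Since $\tp ava=a|a|\in Y$, (\ref{eq:Q}) gives
$a(\hat a-v)^*a=0$, that is, $P_2(v)\hat a=v$. As $\|\hat a\|\le1$, it follows
that $\hat a-v\perp v$. Hence $\tp{\hat a}{\hat a}a=a$ and
$\tp{\hat a}{\hat a}v=v$. Applying $Q$ to the last equation shows that $\hat a$
is a tripotent. If $b\perp a$, then $b\perp v$ and so $b\perp\hat a$. Repeating
the argument gives $\hat b\perp\hat a$.

Let $y$ be an element of norm one in an ideal $J$. Use the odd functional
calculus to form $a=g(y)$ and $b=h(y)$, where $g=0$ on $[0,1/2]$, $g(1)=1$, and
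$h=1$ on $[1/2,1]$. Then $\tp bbv=v$, so $0\ne\hat a=\tp bb{\hat a}\in J$. \qed

\medskip

Let $\Sym$ be the triple of symmetric $2\times2$ matrices. It is simple and has
rank two.

\begin{lem}\label{lem:sym}
If $Y$ has a Cartan factor representation $\pi:Y\to C$ where $C$ is not a Hilbert
space, then $Y$ has a subtriple isomorphic to $\Sym$.
\end{lem}
\pf Suppose that every element of $\pi(Y)$ is a multiple of a tripotent. Then a
non-zero tripotent $u\in\pi(Y)$ has $\pi(Y)_2(u)=\CC u$ and $\pi(Y)_0(u)=0$. By
weak$^*$ density the same holds in $C$, so $C$ has rank one and is a Hilbert
space. Hence some $\pi(y)$ is not a multiple of a tripotent. Functional calculus
on $y$ gives $a\perp b$ in $Y$ with $\pi(a),\pi(b)\ne0$. Put $p=\hat a$ and
$q=\hat b$.

Two non-zero orthogonal tripotents in a Cartan factor have Peirce 1-spaces which
meet. Applying this to $\pi(p)$ and $\pi(q)$ shows that
$E=Y_1(p)\cap Y_1(q)\ne0$. Let $Y\subset B(K)$ and compute in the algebra
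$B(K)_2(p+q)$. The space $E$ is self-adjoint, so it contains some
$x=x^\sharp\ne0$. By (\ref{eq:Q}), $s=\hat x$ is a self-adjoint tripotent in $E$.
Thus $s=w+w^\sharp$, where $w=psq$ is a non-zero partial isometry with $w^2=0$.
The elements $s$, $ww^\sharp=sqs$ and $w^\sharp w=sps$ lie in $Y$ and span a copy
of $\Sym$. \qed

\begin{lem}\label{lem:half}
Suppose that $Y\ne0$ has no non-zero summand of Hilbert type. Then $Y$ has a
non-zero summand which contains a complete tripotent and is generated as an ideal
by a copy of $\Sym$.
\end{lem}
\pf Take a maximal family of non-zero homomorphisms $\phi_i:\Sym\to Y$ with
mutually orthogonal ranges. Let $\psi=\sum\phi_i:\Sym\to Y^{**}$ and
$\phi=Q\psi$. The range of $\psi-\phi_i$ is orthogonal to that of $\phi_i$, hence
so is the range of $\phi-\phi_i$. It follows that $\phi-\psi$ and $\psi$ have
orthogonal ranges, and therefore $\tp{\phi a}{\phi b}{\psi c}=\psi\tp abc$.
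Applying $Q$ shows that $\phi$ is a homomorphism. Put $e=\phi(1)$. The space
$Y_0(e)$ is orthogonal to the range of every $\phi_i$, so it contains no copy of
$\Sym$.

Let $I$ be the ideal generated by $e$. The summand $I^\perp$ lies in $Y_0(e)$, so
it is of Hilbert type by Lemma~\ref{lem:sym}. Thus $I$ is essential. If
$Y_0(e)=0$, then $e$ is complete and $Y=I$, and we are done. Otherwise let
$0\ne y\in Y_0(e)$. Since $z_Iy\ne0$, we have $0\ne\tp yIy\subset I\cap Y_0(e)$.
By Lemma~\ref{lem:trip}, applied in $Y_0(e)$, there is a non-zero tripotent
$f\in I\cap Y_0(e)$. Let $K$ be the ideal of $Y$ generated by $f$, let
$Y'=K^{\perp\perp}$, and let $e'$ be the component of $e$ in $Y'$.

We claim that $e'+f$ is complete in $Y'$. Let $y\in Y'$ be orthogonal to $e'$ and
$f$, so that $y\in Y_0(e)$. Let $\pi:Y\to C$ be a Cartan factor representation.
The space $C_0(\pi e)$ is zero or a Cartan factor, and $\pi(Y_0(e))$ is weak$^*$
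dense in it. By Lemma~\ref{lem:sym} it is a Hilbert space, so $\pi(y)=0$ or
$\pi(f)=0$. In both cases $\pi\tp kky=0$ for $k\in K$. Hence $y\perp K$, and
$y=0$.

Since $e'+f\in I$, we get $Y'\subset I$. So the component of $\phi(\Sym)$ in $Y'$
generates $Y'$ as an ideal. \qed

\section{Hilbert spaces and spin factors}

\begin{lem}\label{lem:finite}
For each quadratic factor $C$ there is a finite set $\Sigma$ of operator space
structures on $C$ with the following properties. Each makes $C$ a row space, a
column space, a space $H_n^k$ or a model spin factor. For every injective
homomorphism $\rho:C\to B(K)$, the map $\rho^{-1}:\rho(C)\to C$ is completely
contractive for at least one member of $\Sigma$.
\end{lem}
\pf For Hilbert spaces this is (D). Let $C$ be spanned by $1$ and anticommuting
symmetries $s_j$. The $\rho(s_j)$ are anticommuting symmetries in
$B(K)_2(\rho(1))$, so they generate a quotient of the Clifford $C^*$-algebra on
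these generators. That algebra is simple or is the sum of two full matrix
algebras. Let $\Sigma$ consist of the structures induced by its simple quotients.
\qed

\begin{prop}\label{prop:quad}
A non-zero constrained quadratic triple $Y$ has a non-zero summand which is
completely semi-isometric to an injective TRO or to a space of kind {\rm (III)}
or {\rm (IV)}.
\end{prop}
\pf We first make $Y$ a Hilbert module and then follow Kaplansky's construction
of orthonormal bases \cite{Kap}. We may replace $Y$ by a non-zero summand at any
stage.

{\it Step 1: the module.} Let $J_1$ and $J_2$ be the common kernels of the
homomorphisms onto Hilbert spaces and onto spin factors. Then
$J_2\subset J_1^\perp$, and $J_1^\perp$ is of Hilbert type. So we may assume that
$Y$ is separated by a family $\Pi$ of homomorphisms which are either all onto
Hilbert spaces or all onto spin factors.

In the Hilbert case choose a non-zero tripotent $p$. In the spin case choose a
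copy of $\Sym$ by Lemma~\ref{lem:sym}, and let $p,q,s$ correspond to $e_{11}$,
$e_{22}$, $e_{12}+e_{21}$. Replace $Y$ by $I^{\perp\perp}$, where $I$ is the ideal
generated by $p$, and discard the $\pi$ with $\pi(p)=0$. The remaining ones
separate the essential ideal $I$, and hence separate $Y$. Each $\pi(p)$ is a
minimal tripotent. Therefore $Y_2(p)$ is a commutative $C^*$-algebra $C(\Omega)$,
and $\pi(f)=f(\omega_\pi)\pi(p)$ for $f\in C(\Omega)$, where the points
$\omega_\pi$ are dense in $\Omega$. Since $C(\Omega)$ is constrained, $\Omega$ is
Stonean.

Put $E=P_2(p)$. In the Hilbert case define
\[
f\cdot x=2\tp fpx-\tp fp{Ex},\qquad
\langle x,y\rangle=2E\tp xyp-\tp{Ex}{Ey}p .
\]
In the spin case let $e=p+q$. Each $\pi(e)$ has rank two, so its Peirce 2-space
is the whole spin factor. Hence $Y=Y_2(e)$ is a Jordan $^*$-algebra, with product
$\circ$ say. Let $\gamma$ be conjugation by the symmetry $s$, and define
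\[
f\cdot x=(f+\gamma f)\circ x,\qquad
\langle x,y\rangle=\tfrac12E(\id+\gamma)(x\circ y^\sharp).
\]
In both cases substitution gives
\[
\pi(f\cdot x)=f(\omega_\pi)\pi(x),\qquad
\langle x,y\rangle(\omega_\pi)=(\pi x|\pi y),
\]
where the inner product of a spin factor comes from its normalized trace. Thus
$Y$ is a Hilbert $C(\Omega)$-module whose module norm is equivalent to the given
norm. For clopen $U$, the space $Y_U=\chi_U\cdot Y$ is a summand. If $(U_i)$ is a
partition, the $Y_{U_i}$ have zero annihilator. So, as in
Lemma~\ref{lem:glue}(c), every bounded family $y_i\in Y_{U_i}$ glues to a unique
element of $Y$.

{\it Step 2: a basis.} In the Hilbert case take a maximal orthonormal family
$(e_j)$ in the module $Y$ containing $p$. In the spin case take one in the real
module of self-adjoint elements, containing $e$, $p-q$ and $s$. There is a
non-empty clopen $U$ such that no non-zero $x\in Y_U$ has
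$\langle x,e_j\rangle=0$ for all $j$. Otherwise we could normalize such elements
(self-adjoint ones in the spin case) on the members of a partition and glue them,
contradicting maximality. Replace $Y$ by $Y_U$ and $\Omega$ by $U$.

Let $C$ be the closed complex span of the $e_j$. For each $\pi$ the $\pi(e_j)$ are
orthonormal; in the spin case they are the unit and a system of anticommuting
symmetries. Their triple products are therefore given by formulas independent of
$\pi$. Hence $C$ is a subtriple and is a quadratic factor. Call the element
obtained by gluing $\chi_{U_i}\cdot c_i$, for a partition $(U_i)$ and a bounded
family $c_i\in C$, a step element.

The step elements are dense. Indeed, for $y\in Y$ and finite $F$ put
$y_F=\sum_{j\in F}\langle y,e_j\rangle\cdot e_j$ and
$h_F=\langle y_F,y_F\rangle\le\langle y,y\rangle$. Let $h$ be the supremum of the
$h_F$ in the lattice $C(\Omega,{\mathbb R})$. Given $\varepsilon>0$, choose a
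partition $(U_i)$ and finite sets $F_i$ with $h-h_{F_i}<\varepsilon^2$ on $U_i$.
Glue the $\chi_{U_i}\cdot y_{F_i}$ to an element $y^\varepsilon$. For
$F\supset F_i$ we have
\[
\langle y_F-y^\varepsilon,y_F-y^\varepsilon\rangle\le\varepsilon^2
\quad\mbox{on }U_i .
\]
So $y^\varepsilon$ converges as $\varepsilon\to0$. Its limit has the same
coefficients as $y$, and therefore equals $y$. Subdividing the $U_i$ shows that
each $y^\varepsilon$ is a limit of step elements. By Lemma~\ref{lem:step},
matching step elements with step functions now gives an isometry of $Y$ onto
$C_w(\Omega,C)$.

{\it Step 3: the matrix norms.} For non-empty clopen $U$, let $\Sigma(U)$ be the
set of structures in $\Sigma$ for which $\chi_U\cdot c\mapsto c$ is completely
contractive. It is non-empty by Lemma~\ref{lem:finite}, and
$\Sigma(U')\subset\Sigma(U)$ when $U'\subset U$. Choose $U$ with $\Sigma(U)$
minimal and give $C$ a structure from $\Sigma(U)$. This structure lies in
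$\Sigma(U')$ for all non-empty clopen $U'\subset U$. A matrix $y$ of step elements
of $Y_U$, with values $c_i\in M_m(C)$, therefore satisfies
$\|y\|\ge\|\chi_{U_i}\cdot c_i\|\ge\|c_i\|$ for every $i$. So $Y_U$ is completely
semi-isometric to $C_w(U,C)$.

If $C$ is a row or column space, $C_w(U,C)$ is 1-injective by
Lemma~\ref{lem:step}, and so is completely isometric to an injective TRO
\cite{Ruan}. Otherwise it is of kind (III) or (IV). \qed

\section{Ternary rings of operators}

The hypothesis of the next proposition concerns only the Banach space $S$,
whereas its conclusion concerns the matrix norms.

\begin{prop}\label{prop:tro}
A $\cl$-complemented TRO $S$ is a $\cl$-retract.
\end{prop}
\pf By Lemma~\ref{lem:glue}(c) it suffices to find, when $S\ne0$, a non-zero
summand which is a $\cl$-retract. Quotients of $S$ are TROs, and a simple
reflexive TRO has the form $B(K_1,K_2)$. So a Hilbert space quotient of $S$ is a
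row or column space, and no quotient is a spin factor of dimension at least 5.

Suppose that $S$ has a non-zero summand $S'$ of Hilbert type. Then $S'$ is a
sub-TRO of an $\ell^\infty$-sum of row and column spaces. The linking algebra of
that sum is Morita equivalent to a commutative algebra, so it and its subalgebras
are of type I. Hence $(S')^{**}$ is a corner of an injective von Neumann algebra.
By (B) the projection $(S')^{**}\to S'$ is completely contractive, so $S'$ is
injective.

Otherwise we may assume by Lemma~\ref{lem:half} that a copy of $\Sym$ generates
$S$ as an ideal. Then $S$ has no non-zero Hilbert space quotient, and
Lemma~\ref{lem:univ} applies. Choose $M\in\cl$, a homomorphism $\pi:S\to M$ and a
contraction $R:M\to S$ with $R\pi=\id$.

We first split $\pi$, as in \cite[Section 5]{BT}. Let $I_1$ and $I_2=\Phi(I_1)$ be
the kernels of the canonical maps of $T^*(S)$ onto $S$ and onto $S^{\rm op}$. By
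Lemma~\ref{lem:univ}, $I_1\cap I_2=0$. Let $\tilde\pi$ be the extension of $\pi$
to $T^*(S)$, and let $l,r\in M$ be the left and right supports of
$\tilde\pi(I_2)$. Then $l\tilde\pi(\cdot)=\tilde\pi(\cdot)r$ vanishes on $I_1$,
and $(1-l)\tilde\pi(\cdot)$ vanishes on $I_2$. So $\pi=\pi_1+\pi_2$, where
\[
\pi_1=l\pi(\cdot)r\quad\mbox{and}\quad\pi_2=(1-l)\pi(\cdot)(1-r)
\]
are ternary homomorphisms of $S$ and $S^{\rm op}$ respectively.

Put $c=R\pi_1$. Both $c$ and $\id-c=R\pi_2$ are contractions. Applying (A) to
$\pi R$ gives
\[
c\tp abx=\tp ab{cx},\qquad c\tp axb=\tp a{cx}b .
\]
These identities persist in $S^{**}$. They show that $c$ preserves ideals, that a
minimal tripotent of $S^{**}$ is an eigenvector of $c^{**}$ with a real
eigenvalue, and that the corresponding eigenspace is a weak$^*$ closed ideal.
Consequently each Cartan factor representation $\sigma$ of $S$ satisfies
$\sigma c=\lambda_\sigma\sigma$ for some $\lambda_\sigma\in[0,1]$.

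Let $J_1$ and $J_2$ be the common kernels of the $\sigma$ with
$\lambda_\sigma\ge1/2$ and of those with $\lambda_\sigma\le1/2$. Since
$J_1\cap J_2=0$, one of $J_1^\perp$, $J_2^\perp$ is non-zero. The two cases are
symmetric, because the opposite of a $\cl$-retract is a $\cl$-retract. So suppose
that $S'=J_1^\perp\ne0$, and let $z$ be the projection of $S$ onto $S'$. The
$\sigma$ with $\lambda_\sigma\ge1/2$ and $\sigma=\sigma z$ separate $S'$, and so
compute its norm. In particular $\|(\id-c)|_{S'}\|\le1/2$, and we can define
\[
R':M\to S',\qquad R'(b)=(c|_{S'})^{-1}zR(lbr).
\]
Then $R'\pi_1=\id$ on $S'$.

We claim that $\|R'\|\le1$. For contractions $b\in M$ and $x\in S$ we have
$\|lbr+\pi_2(x)\|\le1$, and so
\[
\|\sigma R(lbr)+(1-\lambda_\sigma)\sigma(x)\|\le1 .
\]
As $\sigma$ is a quotient map onto its range, taking the supremum over $x$ gives
$\|\sigma R(lbr)\|\le\lambda_\sigma$. Hence $\|\sigma R'(b)\|\le1$ for each of the
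norming representations above, which proves the claim.

Thus $\pi_1R'$ is a contractive projection of $M$ onto the sub-TRO $\pi_1(S')$,
which is completely isometric to $S'$. By (B), $S'$ is a $\cl$-retract. \qed

\section{Fixed point spaces of involutions}

Call a \jcst\ $Y$ \emph{reduced} if it meets every non-zero ideal of $\TRO(Y)$.
Summands of a reduced triple are reduced. Every \jcst\ is completely
semi-isometric to a reduced one. Indeed, an ideal of $\TRO(Y)$ fails to meet $Y$
exactly when the quotient map is isometric on $Y$. Zorn's lemma gives a maximal
such ideal, and we pass to the quotient. (Compare the operator space ideals of
\cite{BFT,BT}.)

Let $J(Y)$ be the common kernel of the homomorphisms of $Y$ onto quadratic
factors. It has no homomorphism onto a quadratic factor, since one would extend
to $Y$. So (C) and Lemma~\ref{lem:univ} apply to $J(Y)$. The ideal $J(Y)^\perp$ is
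quadratic. Hence $J(Y)$ is essential when $Y$ has no non-zero quadratic ideal.

\begin{prop}\label{prop:dich}
Let $Y\ne0$ be constrained and reduced, with no non-zero quadratic ideal, and let
$V=\TRO(Y)$. Then either some non-zero summand of $Y$ is a TRO, or $Y=V^\alpha$
for a proper involution $\alpha$ of $V$.
\end{prop}
\pf Suppose that $Y$ contains a non-zero ideal $K$ of $V$. Let
$Y'=K^{\perp\perp}$, the annihilators being taken in $Y$. The annihilator of $K$
in $\TRO(Y')$ is an ideal of $V$ which does not meet $Y$, so it is zero. By
Lemma~\ref{lem:glue}(b), $Y'=\TRO(Y')$.

Suppose now that $Y$ contains no non-zero ideal of $V$. Let $J=J(Y)$, and let $I$
be the kernel of the canonical surjection $\rho:T^*(J)\to V_J$. For $x\in I$, (C)
gives $\rho(\Phi x)=\rho(x+\Phi x)\in J$. So $\rho(\Phi I)$ is an ideal of $V$
contained in $Y$, and is zero. Thus $I$ is $\Phi$-invariant, and $I=0$ by
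Lemma~\ref{lem:univ}. We may therefore regard $\Phi$ as an involution of $V_J$
with fixed point space $J$.

Since $J$ is essential and $Y$ is reduced, $z_J:V\to V_J^{**}$ is injective. The
involution $\Phi^{**}$ fixes $z_JY\subset J^{**}$ pointwise, so it leaves $z_JV$
invariant. It therefore induces an involution $\alpha$ of $V$ which extends $\Phi$
and fixes $Y$. Now $J=V^\alpha\cap V_J$ is an essential ideal of $V^\alpha$
contained in $Y$. By Lemma~\ref{lem:glue}(b), $Y=V^\alpha$. The hypotheses on $Y$
say that $\alpha$ is proper. \qed

\medskip

It remains to pass from $V^\alpha$ to $V$. We do this by recovering $V$ from a
single Peirce space of $V^\alpha$.

\begin{prop}\label{prop:corner}
Let $\alpha$ be a proper involution of a TRO $V\ne0$, and suppose that
$Y=V^\alpha$ is $\cl$-complemented. Then $Y$ has a non-zero summand $Y'$ such that
$\TRO(Y')$ is a $\cl$-retract, and is a $W^*$-TRO if $Y$ has a predual.
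\end{prop}
\pf If $Y'$ is a summand, $\alpha$ restricts to a proper involution of $\TRO(Y')$
with fixed point space $Y'$. So by Lemma~\ref{lem:half} we may assume that $Y$ has
a complete tripotent $u$, and orthogonal tripotents $p,q$ each of which generates
$Y$ as an ideal. These properties pass to non-zero summands. Let $L$ and $R$ be
the closed spans of $VV^*$ and $V^*V$.

We first pass to a summand for which $L$ and $R$ are unital. Since
$\alpha(vv^*x)=\alpha(x)\alpha(v)^*\alpha(v)$, it suffices to find finitely many
$v_i\in V$ with $\sum v_iv_i^*x=x$ for all $x\in V$. Put $l=uu^*$ and $r=u^*u$.
Then $\alpha(lx)=\alpha(x)r$ and $\alpha(xr)=l\alpha(x)$. The TRO
$D=(1-l)V(1-r)$ is $\alpha$-invariant and $D^\alpha=Y_0(u)=0$. Hence
$\alpha=-\id$ on $D$, and
\begin{equation}\label{eq:comm}
ab^*c=cb^*a\qquad(a,b,c\in D).
\end{equation}
If $Y_1(u)=0$, then $lx=x$ for all $x\in V$, as required. Otherwise choose a
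non-zero tripotent $t\in Y_1(u)$ and put $g=tr=(1-l)t$. Then $t=g+\alpha(g)$, and
$g$ is a non-zero partial isometry. Let $K$ be the ideal of $V$ generated by $g$.

We claim that every $x\in(1-l-gg^*)V$ is orthogonal to $K$. If not, the ideal
$K_x$ generated by $x$ meets $K$. Then $K\cap K_x$ meets $Y$, so
$K\cap K_x\cap\alpha(K)\ne0$. Take a ternary homomorphism
$\sigma:V\to B(K_1,K_2)$ with weak$^*$ dense range which does not vanish on this
ideal. Then $\sigma(g)$, $\sigma(x)$ and $\sigma(\alpha g)$ are non-zero. The
first two have orthogonal ranges inside the range of $1-\sigma(u)\sigma(u)^*$, so
this projection has rank at least two. The third shows that
$1-\sigma(u)^*\sigma(u)\ne0$. The weak$^*$ closure of $\sigma(D)$ is the corner of
$B(K_1,K_2)$ cut out by these two projections. This contradicts (\ref{eq:comm})
and proves the claim.

Now let $Y'=(K\cap Y)^{\perp\perp}$, which is non-zero. The ideal
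$\TRO(Y')\cap K^\perp$ does not meet $Y$, so it is zero. By the claim,
$x=uu^*x+gg^*x$ for all $x\in\TRO(Y')$. Here $u$ and $g$ may be replaced by their
components in $\TRO(Y')$. Replacing $Y$ by $Y'$, we have made $L$ and $R$ unital.

Each of $p,q$ generates $V$ as an ideal. So $pp^*$ and $q^*q$ are full projections
in the unital algebras $L$ and $R$. Hence there are rows $A\in M_{1,N}(Lpp^*)$ and
$B\in M_{1,N}(Rq^*q)$ with $AA^*=1$ and $BB^*=1$. Let $S=pp^*Vq^*q$. The complete
contraction
\[
V\to M_N(S),\qquad x\mapsto A^*xB,
\]
has the completely contractive left inverse $m\mapsto AmB^*$. It identifies $V$
with the corner $A^*A\,M_N(S)\,B^*B$.

Finally, $\alpha(S)=qq^*Vp^*p$ is orthogonal to $S$. So $x\mapsto x+\alpha(x)$ is
an isomorphism of $S$ onto $Y_1(p)\cap Y_1(q)$, which is the range of the
contractive projection $P_1(p)P_1(q)$ on $Y$. Thus $S$ is $\cl$-complemented. By
Proposition~\ref{prop:tro} it is a $\cl$-retract, and hence so is $V$. If $Y$ has
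a predual, its summands and Peirce spaces are weak$^*$ closed \cite{BaT}. Then $S$
is a $W^*$-TRO \cite{Zettl}, and so is the corner $V$ of $M_N(S)$. \qed

\medskip

\noindent{\bf Proof of Proposition~\ref{prop:main}.}
Being $\cl$-complemented is an isometric property, so we may assume that $Y$ is
reduced. By Lemma~\ref{lem:glue}(c) it suffices to show that a non-zero triple
$Y$ with these two properties has a non-zero summand which is completely
semi-isometric to a space of one of the four kinds, whose coefficient, if there
is one, is a $\cl$-retract.

If $Y$ has a non-zero quadratic ideal $J$, the homomorphisms of $J$ onto quadratic
factors extend to $Y$ and separate $J^{\perp\perp}$. So
Proposition~\ref{prop:quad} applies to that summand. Otherwise apply
Proposition~\ref{prop:dich}, followed by Proposition~\ref{prop:tro} or
Proposition~\ref{prop:corner}.

Suppose that $Y$ has a predual. The coefficients of kind (I) are isometric to
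summands of $Y$, and the algebras $C(\Omega)$ are Peirce spaces of $Y$, so all of
them are dual spaces. The coefficients of kind (II) are covered by
Proposition~\ref{prop:corner}. \qed

\section{Minimality and non-injective coefficients}

\noindent{\bf Proof of Proposition~\ref{prop:min}.}
Let $\theta$ be a complete semi-isometry of a standard space $Z$ onto a \jcst\ in
$B(K)$. It is an isomorphism, and projections onto summands of $\theta(Z)$ are
completely contractive. So it suffices to treat each of the four kinds. For the
same reason, and because step functions are dense, kinds (III) and (IV) reduce to
the subtriples $\chi_UC$, that is, to the case where $\Omega$ is a point.

{\it Kind} (I). We show that $\theta$ is a ternary homomorphism. Extend it to a
weak$^*$ continuous, completely contractive homomorphism of $T^{**}$. Write the
extension as $A^*\sigma(\cdot)B$, where $A,B$ are contractions and $\sigma$ is a
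representation of a $C^*$-algebra containing $T^{**}$. Let $u\in T^{**}$ be a
tripotent with left and right supports $l,r$, and let $l',r'$ be those of
$\theta(u)$. For $\xi$ in the range of $r'$ we have
$\|\xi\|\le\|\sigma(u)B\xi\|\le\|B\xi\|\le\|\xi\|$, so $\sigma(r)B\xi=B\xi$. Thus
$\theta(xr)r'=\theta(x)r'$ for all $x$, and likewise $l'\theta(lx)=l'\theta(x)$.
Since $\theta$ is a homomorphism,
\[
\theta(lxr)+\theta(xr)=l'\theta(xr)+\theta(xr)r'
=l'\theta(lxr)+\theta(x)r'=\theta(lxr)+\theta(x)r'.
\]
So $\theta(xy^*y)=\theta(x)\theta(y)^*\theta(y)$ when $y$ is a tripotent. The
identity extends to linear combinations of orthogonal tripotents, which are norm
dense in $T^{**}$. Now polarize.

{\it Kind} (II). Let $Z=W^\alpha$ and $J=J(Z)$. The canonical map $T^*(J)\to W_J$
intertwines $\Phi$ and $\alpha$, so it is injective by Lemma~\ref{lem:univ}.
Hence $\theta|_J$ extends to a ternary homomorphism of $W_J$ onto
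$\TRO(\theta J)$. This extension and $z_J:W\to W_J^{**}$ are injective, since
their kernels are ideals of $W$ which do not meet $Z$. Passing to biduals, we get
\[
\|x\|=\|z_Jx\|=\|z_{\theta J}\,\theta x\|\le\|\theta x\|\qquad(x\in M_m(Z)).
\]

{\it Kind} (III). The map $\theta$ is a unital complete contraction of a model
spin factor $C$ into the injective algebra $B(K)_2(\theta(1))$. Extend it to a
unital completely positive map on $C^*(C)$. The generating symmetries are mapped
to symmetries, so they lie in the multiplicative domain. The extension is
therefore a $^*$-homomorphism of a simple algebra, and is completely isometric.

{\it Kind} (IV). By (D), $\theta(H_n^k)$ is completely isometric to the diagonal
of $H_n^{k_1}\oplus\dots\oplus H_n^{k_m}$. So $H_n^k$ is completely semi-isometric
to each $H_n^{k_j}$. By (\ref{eq:rowcol}), $k_j\le k$ and $n-k_j+1\le n-k+1$.
Hence $m=1$ and $k_1=k$, and $\theta$ is a complete isometry by homogeneity. \qed

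\medskip

This completes the proofs of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}.
We end with a partial converse to the last assertion of Theorem~\ref{thm:1}. The
lifting argument is the one used for von Neumann algebras in \cite{Pis}.

\begin{prop}\label{prop:map}
Let $Z$ be a Banach space having a predual with the metric approximation
property. Then $\max(Z)$ is 1-mixed injective if and only if $Z$ is isometric to a
standard space with QWEP coefficients.
\end{prop}
\pf Necessity follows from Theorem~\ref{thm:1}. For sufficiency, that theorem
gives a QWEP von Neumann algebra $M$ and contractions $j:Z\to M$ and $R:M\to Z$
with $Rj=\id$. Write $M=A/I$, where $A\subset B(H)$ has the weak expectation
property. The quotient map extends to a contraction $v:B(H)\to M$.

Let $(S_i)$ be a net of finite rank contractions on $Z$ which tends to the
identity pointwise in the weak$^*$ topology. Each $jS_i$ lifts to a contraction
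$L_i:Z\to A$, by Ando's lifting theorem applied to its finite dimensional range
(see \cite[Section 2]{Pis}). The contraction
$L=(L_i):Z\to\bigoplus^{\ell^\infty}_iB(H)$ has the contractive left inverse
$(b_i)\mapsto\lim_i Rv(b_i)$, the weak$^*$ limit being taken along an ultrafilter
which refines the net. So $L(Z)$ is 1-mixed injective, and by (E) so is
$\max(Z)$. \qed

\begin{example}
Let $N$ be the von Neumann algebra of the free group on two generators. By
\cite{Pis} and (E), $X=\max(N)$ is a 1-mixed injective with separable predual. If
$X$ were isometric to a standard space with injective coefficients, then $N$ would
be isometric to a contractively complemented subtriple of some $B(H)$. By
Proposition~\ref{prop:tro}, $N$ would be injective, which it is not. So ``QWEP''
cannot be replaced by ``injective'' in Theorem~\ref{thm:1}. Moreover, by
Theorem~\ref{thm:3}, no minimal 1-mixed injective is even isometric to $X$.
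\end{example}

\begin{rem}
We have not characterized the standard spaces which arise from 1-mixed injectives
when the coefficients are not injective and the hypothesis of
Proposition~\ref{prop:map} fails. That question includes the problem of deciding
which von Neumann algebras are isometric to contractively complemented subspaces
of $B(H)$, which is studied in \cite{Pis}.
\end{rem}

\end{document}
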